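\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Hnm}{\operatorname{H}(\nu\mid\mu)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tnm}{\mathcal{T}_c(\nu,\mu)}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SG}{\mathbb{SG}}
\newcommand{\LO}{\mathbb{LO}}
\newcommand{\BLO}{\mathbb{BLO}}

\begin{document}
\title[Poincar\'e and transportation cost inequalities]{Poincar\'e inequalities and transportation cost inequalities: a direct proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, Transportation cost inequalities, Infimum convolution, Lata{\l}a--Oleszkiewicz inequalities}
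\subjclass{60E15, 26D10}

\begin{abstract}
Gozlan showed that Poincar\'e inequalities for a family of non euclidean metrics on $\Rd$ are equivalent to transportation cost inequalities with a quadratic-linear cost, by reduction to a theorem of Bobkov, Gentil and Ledoux. We give a short proof of this equivalence, euclidean case included. The Poincar\'e inequality is applied once, to the hyperbolic sine of an infimum convolution. No logarithmic Sobolev inequality, Hamilton--Jacobi equation or tensorization is needed. We also give a short proof, without capacities, that these Poincar\'e inequalities follow from the generalized Beckner--Lata{\l}a--Oleszkiewicz inequalities.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Poincar\'e inequality and transportation of measure}
Let $\mu$ be a Borel probability measure on a metric space $(\X,\rho)$. The Poincar\'e inequality with constant $C$ is the requirement that
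\begin{equation}\label{P}
\Var_\mu(f)\leq C\int|\nabla f|^2\,d\mu,\qquad\text{where}\quad |\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\rho(x,y)},
\end{equation}
for every locally Lipschitz $f$ (gradients are set to $0$ at isolated points). The transportation cost inequality with cost $c:\X\times\X\to\R^+$ is the requirement that
\begin{equation}\label{TCI}
\Tnm:=\inf_{\pi}\int c(x,y)\,d\pi(x,y)\leq\Hnm
\end{equation}
for every probability measure $\nu$. Here $\pi$ runs over the couplings of $\nu$ and $\mu$, and $\Hnm=\int\log\frac{d\nu}{d\mu}\,d\nu$, with the value $+\infty$ unless $\nu\ll\mu$. Our costs will be built from the function
\[\alpha(u)=\min(|u|,u^2).\]

S. G. Bobkov, I. Gentil and M. Ledoux \cite[Corollary 5.1]{BGL} discovered that, in euclidean space, (\ref{P}) holds for some $C$ exactly when (\ref{TCI}) holds with the cost $\alpha(a|x-y|_2)$ for some $a>0$. Going from (\ref{TCI}) to (\ref{P}) is a linearization. Their proof of the other implication has two stages. The first is the modified logarithmic Sobolev inequality of Bobkov and Ledoux \cite[Theorem 3.1]{BL}, which bounds the entropy of $e^f$ when $f$ has a small Lipschitz constant. The second applies this bound along a solution of a Hamilton--Jacobi equation and integrates the resulting differential inequality.

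The second stage has since been carried over to metric spaces \cite{GRS}. N. Gozlan \cite{G09} showed that it can also be replaced by tensorization, concentration of measure and a large deviations argument. Both routes keep the first stage. Short semigroup arguments lead from (\ref{P}) to inequalities in which the entropy is replaced by the variance of $d\nu/d\mu$ (see \cite{Liu} and its references), but this is a different conclusion.

\subsection{Non euclidean metrics}
Let $\omega:\R\to\R$ be an odd function such that $\omega(x)/x$ is positive and non decreasing on $(0,+\infty)$. In \cite{G07} (see also the later version \cite{G10}), Gozlan equips $\Rd$ with the metric
\[d_\omega(x,y)=\Big(\sum_{i=1}^d|\omega(x_i)-\omega(y_i)|^2\Big)^{1/2}.\]
The positivity assumption only says that $d_\omega$ separates points.

\begin{defi}
The inequality $\SG(\omega,C)$ is (\ref{P}) on the space $(\Rd,d_\omega)$. The inequality $\T(\omega,a)$ is (\ref{TCI}) with the cost $\alpha(a\,d_\omega(x,y))$.
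\end{defi}

Depending on $\omega$, these inequalities give dimension free concentration at exponential, gaussian or faster rates. Their equivalence \cite[Theorem 9]{G07} is obtained there by transferring the Bobkov--Gentil--Ledoux theorem through $\omega$. Our purpose is to prove it from the definitions. Apart from calculus and basic measure theory, the only result used without proof is the Kantorovich duality.

\subsection{Presentation of the results}
\subsubsection{Notations}
Besides $|\nabla f|$, we use the local Lipschitz constant
\[|\nabla f|_*(x)=\limsup_{y,z\to x,\ y\neq z}\frac{|f(y)-f(z)|}{\rho(y,z)}\ \geq\ |\nabla f|(x).\]
It is upper semicontinuous and obeys the product and chain rules as inequalities. The two gradients agree for $C^1$ functions on euclidean space. The distinction serves only to cover singular measures in Section \ref{Sec Comp}.

\subsubsection{Links with transportation cost inequalities}
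Section \ref{Sec TCI} is devoted to the main theorem.

\begin{thm}\label{main}
Let $\mu$ be a probability measure on $\Rd$ with a positive density.
\begin{itemize}
\item[(i)] $\SG(\omega,C)$ implies $\T\big(\omega,\frac{1}{7\sqrt C}\big)$.
\item[(ii)] $\T(\omega,a)$ implies $\SG\big(\omega,\frac{1}{2a^2}\big)$.
\end{itemize}
When $\omega$ is continuous, both implications hold for every probability measure $\mu$.
\end{thm}

In \cite[Theorem 9]{G07}, (ii) has the same constant, and (i) has $\kappa=\sqrt{18e^{\sqrt5}}\approx12.98$ in place of $7$. Since $\alpha$ increases on $\R^+$, Theorem \ref{main} contains that statement. The substantial part is (i), and its proof uses no property of the underlying metric.

\begin{thm}\label{abstract}
Let $\mu$ be a Borel probability measure on a metric space $(\X,\rho)$. Suppose that
\begin{equation}\label{Pstar}
\Var_\mu(g)\leq C\int|\nabla g|_*^2\,d\mu\qquad\text{for all bounded Lipschitz }g,
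\end{equation}
as is the case under (\ref{P}). Let $c(x,y)=\alpha\big(\frac{\rho(x,y)}{7\sqrt C}\big)$ and $Qf(x)=\inf_y\{f(y)+c(x,y)\}$. Then
\begin{equation}\label{IC}
\int e^{Qf}\,d\mu\leq e^{\int f\,d\mu}\qquad\text{for all bounded continuous }f.
\end{equation}
If $\X$ is complete and separable, then $\mu$ satisfies (\ref{TCI}) with the cost $c$.
\end{thm}

The idea is to compare $Qf$ with the infimum convolution $w$ of $f$ for the doubled cost $2c$. One has $Qf\leq w\leq f$, and the gap $w-Qf$ dominates a multiple of the squared gradient of $w$. The Poincar\'e inequality for $\sinh(w/2)$ shows that this gap pays for the fluctuations of $w$.

Several ingredients are classical. The dual form (\ref{IC}) is due to Bobkov and G\"otze \cite{BG}, after Maurey \cite{Mau}. Bounding the gradient of an infimum convolution by the distance to a minimizer is standard (see \cite[Section 2]{GRS}), and Lemma \ref{gap} below can be seen as a one step substitute for the Hamilton--Jacobi equation of \cite{BGL}. Applying (\ref{P}) to an exponential expression in a Lipschitz function, and absorbing a term, is a device of \cite{AS} and \cite{BL}. What appears to be new is that these facts give (\ref{IC}) at once, so that both stages of the earlier proof disappear.

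\subsubsection{Comparison with Lata{\l}a--Oleszkiewicz inequalities}
In Section \ref{Sec Comp} we treat the other principal result of \cite{G07}. Let $T:[0,1]\to\R^+$ be non decreasing, with $T(1)>0$ and $T(x)/x$ non increasing, and put $T(x)=T(1)$ for $x\geq1$. The generalized Beckner--Lata{\l}a--Oleszkiewicz inequality $\BLO(T,C)$ on euclidean $\Rd$ reads
\begin{equation}\label{BLO}
\int f^2\,d\mu-\Big(\int|f|^p\,d\mu\Big)^{2/p}\leq C\,T(2-p)\int|\nabla f|^2\,d\mu,
\end{equation}
for all smooth $f$ and all $p\in(1,2)$. The choice $T(u)=u^{2(1-1/r)}$, with $r\in[1,2]$, gives the inequality $\LO(r,C)$ of \cite{LO}. Let $\omega_T$ be the odd function determined by
\[\omega_T^{-1}(t)=\int_0^t\sqrt{T(1/u)}\,du,\qquad t\geq0.\]

\begin{thm}[Gozlan]\label{comp}
For any probability measure $\mu$ on $\Rd$, $\BLO(T,C)$ implies $\SG(\omega_T,\tilde C)$ for some $\tilde C$.
\end{thm}

\begin{cor}[Gozlan]\label{corLO}
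For $r\in[1,2]$, $\LO(r,C)$ implies $\SG(\omega,\tilde C)$ for some $\tilde C$, where $\omega$ is given on $\R^+$ either by $\max(x,x^r)$ or by $x^r$.
\end{cor}

The proof in \cite{G07} quotes from Barthe, Cattiaux and Roberto \cite{BCR} a capacity form of (\ref{BLO}), a concentration theorem, and a capacity criterion for (\ref{P}). We use instead H\"older's inequality and a partition of unity by annuli. F.-Y. Wang \cite{W} combined these two tools in the same way to derive weighted logarithmic Sobolev inequalities from super Poincar\'e inequalities. The tail bound we need comes from an iteration in the manner of Gromov and Milman \cite{GM}.

\section{Transportation cost inequalities}\label{Sec TCI}
\subsection{From Poincar\'e to transportation - the abstract case}
We start with a lemma in which no measure appears.

\begin{lem}\label{gap}
For a bounded function $f:\X\to\R$, let
\[Qf(x)=\inf_y\{f(y)+\alpha(\rho(x,y))\},\qquad w(x)=\inf_y\{f(y)+2\alpha(\rho(x,y))\}.\]
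Then $Qf$ and $w$ are bounded and Lipschitz, $Qf\leq w\leq f$, and
\[|\nabla w|_*^2\leq16\min(w-Qf,1).\]
\end{lem}

\begin{proof}
Clearly $\inf f\leq Qf\leq w\leq f$. Since $\alpha$ is $2$-Lipschitz, $Qf$ is $2$-Lipschitz and $w$ is $4$-Lipschitz. So $|\nabla w|_*^2\leq16$, and $\delta=w-Qf$ is continuous.

Fix $x,z\in\X$ and $\varepsilon>0$, and write $h=\rho(x,z)$. Choose $y$ such that $f(y)+2\alpha(\rho(x,y))\leq w(x)+\varepsilon$. As $Qf(x)\leq f(y)+\alpha(\rho(x,y))$, we have $\alpha(\rho(x,y))\leq\delta(x)+\varepsilon$. The function $\sqrt{\alpha(u)}=\min(u,\sqrt u)$ is $1$-Lipschitz on $\R^+$, hence
\[w(z)\leq f(y)+2\Big(\sqrt{\alpha(\rho(x,y))}+h\Big)^2\leq w(x)+\varepsilon+4h\sqrt{\delta(x)+\varepsilon}+2h^2.\]
Thus $w(z)-w(x)\leq4h\sqrt{\delta(x)}+2h^2$ for all $x,z$. By continuity of $\delta$, this gives $|\nabla w|_*\leq4\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
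Dividing the metric by $7\sqrt C$, we may suppose that $C=1/49$ and $c=\alpha(\rho)$. Let $w$ be as in Lemma \ref{gap}, and set
\[q=\min(w-Qf,1)\in[0,1],\qquad g=2\sinh(w/2).\]
Adding a constant to $f$ adds the same constant to $Qf$ and $w$, and does not affect the validity of (\ref{IC}). By the intermediate value theorem, we may therefore suppose that $\int g\,d\mu=0$.

[First step] \textit{The Poincar\'e inequality.} Since $\cosh^2(w/2)=1+g^2/4$, Lemma \ref{gap} gives
\[|\nabla g|_*^2\leq16q\,(1+g^2/4)\leq16q+4g^2.\]
So (\ref{Pstar}) yields $49\int g^2\,d\mu\leq16\int q\,d\mu+4\int g^2\,d\mu$, whence
\begin{equation}\label{step1}
\int g^2\,d\mu\leq\frac{16}{45}\int q\,d\mu\leq\frac38\int q\,d\mu.
\end{equation}

[Second step] \textit{A pointwise bound.} Let $S=1+w+g^2$. From $g^2=e^w+e^{-w}-2\geq w^2$ we get
\[S=e^w+(e^{-w}-1+w)\geq e^w\qquad\text{and}\qquad S\geq1+w+w^2\geq\frac34.\]
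As $e^{-q}\leq1-q/2$ for $q\in[0,1]$, it follows that
\[e^{Qf}\leq e^we^{-q}\leq S\Big(1-\frac q2\Big)\leq1+w+g^2-\frac38\,q.\]
Integrating and using (\ref{step1}), we obtain (\ref{IC}):
\[\int e^{Qf}\,d\mu\leq1+\int w\,d\mu\leq1+\int f\,d\mu\leq e^{\int f\,d\mu}.\]

[Third step] \textit{Duality.} The Kantorovich duality \cite[Theorem 1.3]{V} states that, for a continuous cost $c\geq0$ on a complete separable metric space, $\Tnm$ is the supremum of $\int\varphi\,d\nu-\int f\,d\mu$ over the bounded continuous functions $\varphi,f$ such that $\varphi(x)-f(y)\leq c(x,y)$ for all $x,y$. Such a pair satisfies $\varphi\leq Qf$. If $\Hnm<\infty$, Jensen's inequality and (\ref{IC}) give
\[\int\varphi\,d\nu-\Hnm=\int\log\frac{e^\varphi}{d\nu/d\mu}\,d\nu\leq\log\int e^{Qf}\,d\mu\leq\int f\,d\mu,\]
and (\ref{TCI}) follows.
\end{proof}

\begin{rem}
We have not tried to optimize the constant $7$. The theorem of \cite{BGL} provides a one parameter family of costs, which we do not recover. The value $\kappa$ of \cite{G07} comes from one choice of that parameter, and other choices give constants smaller than $7$.
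\end{rem}

\subsection{From transportation to Poincar\'e}
The converse is the usual linearization (see \cite{Mau}, \cite{OV}, and \cite{GRS} for metric spaces). We include it for completeness.

\begin{prop}\label{converse}
Let $(\X,\rho)$ be separable, and let $\mu$ satisfy (\ref{TCI}) with the cost $\alpha(a\rho)$. Then (\ref{P}) holds with $C=1/(2a^2)$ for all bounded Lipschitz functions. If closed balls are compact, it holds for all locally Lipschitz functions.
\end{prop}

\begin{proof}
Rescale the metric so that $a=1$. Let $f$ be bounded and $L$-Lipschitz, with $L>0$ and $\int f\,d\mu=0$. For $0<t<1/\max(L,\|f\|_\infty)$, put
\[\ell_t(y)=\sup\Big\{\frac{|f(x)-f(y)|}{\rho(x,y)}:0<\rho(x,y)<tL\Big\},\qquad\sup\emptyset=0.\]
These functions are lower semicontinuous, bounded by $L$, and tend to $|\nabla f|$ as $t\to0$. For all $x,y$, writing $r=\rho(x,y)$, we have
\[t\big(f(x)-f(y)\big)\leq\alpha(r)+\frac{t^2}{4}\ell_t(y)^2.\]
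Indeed, if $r\geq tL$ then $\alpha(r)=r\min(1,r)\geq tLr$. If $r<tL$ then $\alpha(r)=r^2$, and the left side is at most $t\ell_t(y)r\leq r^2+t^2\ell_t(y)^2/4$.

Integrate this inequality against the couplings of $\nu=(1+tf)\mu$ and $\mu$. By (\ref{TCI}),
\[t^2\int f^2\,d\mu\leq\Hnm+\frac{t^2}4\int\ell_t^2\,d\mu.\]
Since $\Hnm=\frac{t^2}2\int f^2\,d\mu+O(t^3)$, dividing by $t^2$ and letting $t\to0$ gives $\int f^2\,d\mu\leq\frac12\int|\nabla f|^2\,d\mu$.

Now suppose that closed balls are compact. If $f$ is bounded and locally Lipschitz, fix $x_0$ and let $f_n=(1-\rho(x_0,\cdot)/n)_+f$. Each $f_n$ is locally Lipschitz with compact support, hence Lipschitz. Moreover $f_n\to f$ boundedly and $|\nabla f_n|\leq|\nabla f|+\|f\|_\infty/n$, so (\ref{P}) passes to $f$. If $f$ is unbounded, truncate it at the levels $\pm n$, which does not increase $|\nabla f|$, and use monotone convergence in $\Var_\mu(f)=\frac12\iint(f(x)-f(y))^2\,d\mu(x)\,d\mu(y)$.
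\end{proof}

\subsection{The metrics $d_\omega$}
\begin{proof}[Proof of Theorem \ref{main}]
The function $\omega$ is odd, strictly increasing and unbounded. Applied to each coordinate, it maps $(\Rd,d_\omega)$ isometrically onto a subset of euclidean space. So $(\Rd,d_\omega)$ is separable, and it has the usual Borel sets because $\omega$ and its inverse are monotone.

If $\omega$ is continuous, this isometry is onto $\Rd$. Then $(\Rd,d_\omega)$ is complete and its closed balls are compact, so (i) follows from Theorem \ref{abstract} and (ii) from Proposition \ref{converse}.

If $\omega$ jumps at a point $s$, one of the half spaces $\{x_1>s\}$, $\{x_1\geq s\}$ lies at positive $d_\omega$-distance from its complement. Its indicator function is bounded and Lipschitz with zero gradient, and has positive variance since $\mu$ has a positive density. Hence $\SG(\omega,C)$ fails for every $C$, and by Proposition \ref{converse}, $\T(\omega,a)$ fails for every $a>0$. Both implications then hold trivially.
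\end{proof}

\section{Comparison with other functional inequalities}\label{Sec Comp}
In this section $\mu$ satisfies $\BLO(T,C)$, and gradients are euclidean unless stated otherwise. Put $\sigma(u)=\sqrt{T(1/u)}$ for $u>0$ and $\sigma(0)=\sqrt{T(1)}$. The assumptions on $T$ show that $\sigma$ is positive and non increasing, and that
\begin{equation}\label{sigma}
\forall u\geq0,\ \forall\lambda\geq1,\qquad\sigma(u)^2\leq\lambda\,\sigma(\lambda u)^2.
\end{equation}
In particular $\sigma$ is continuous and $\int_0^\infty\sigma=\infty$. So $\omega_T$ is a $C^1$ diffeomorphism of $\R$, convex on $\R^+$, with $\omega_T'=1/\sigma(|\omega_T|)$.

We use (\ref{BLO}) only through the following lemma.

\begin{lem}\label{small}
If $g$ is bounded and Lipschitz, and $\mu(g\neq0)\leq2^{-k}$ for some $k\geq1$, then
\[\int g^2\,d\mu\leq4C\sigma(k)^2\int|\nabla g|_*^2\,d\mu.\]
\end{lem}

\begin{proof}
The standard mollifications $g_n$ of $g$ converge uniformly to $g$. Their gradients are uniformly bounded and satisfy $\limsup_n|\nabla g_n|\leq|\nabla g|_*$ everywhere. Hence (\ref{BLO}) holds for $g$, with $|\nabla g|_*$ on the right. Take $p=4k/(2k+1)$. Then $2-p\leq1/k$, so $T(2-p)\leq\sigma(k)^2$. By H\"older's inequality,
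\[\Big(\int|g|^p\,d\mu\Big)^{2/p}\leq\mu(g\neq0)^{1/(2k)}\int g^2\,d\mu\leq\frac34\int g^2\,d\mu,\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $N(x)=\omega_T(|x|_2)$ and $M=\varepsilon N$, where $\varepsilon\in(0,1]$ is so small that $288\,C\varepsilon\leq1$ and $\mu(M\geq1)\leq1/2$. We have $|\nabla M|_*\leq\varepsilon/\sigma(N)$, so (\ref{sigma}) gives
\begin{equation}\label{M}
\sigma(M)^2\leq\sigma(N)^2/\varepsilon\qquad\text{and}\qquad\sigma(M)^2|\nabla M|_*^2\leq\varepsilon.
\end{equation}
Also by (\ref{sigma}), $\sigma(k)^2\leq3\sigma(M)^2$ on $\{M\leq3k\}$. Therefore, if $g$ is as in Lemma \ref{small} and is constant on $\{M>3k\}$, then
\begin{equation}\label{local}
\int g^2\,d\mu\leq12C\int\sigma(M)^2|\nabla g|_*^2\,d\mu.
\end{equation}

[First step] \textit{Tails.} We claim that $\mu(M\geq k)\leq2^{-k}$ for all integers $k\geq1$. This holds for $k=1$. If it holds for $k$, apply (\ref{local}) to $g=\min((M-k)_+,1)$. By (\ref{M}),
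\[\mu(M\geq k+1)\leq\int g^2\,d\mu\leq12C\varepsilon\,\mu(M\geq k)\leq2^{-k-1}.\]

[Second step] \textit{Partition of unity.} For integers $j\geq0$, let $\chi_j=(1-|M-j|)_+$. Each point belongs to at most three of the sets $\{|M-j|\leq1\}$, and one has
\[\frac12\leq\sum_j\chi_j^2\leq1,\qquad\sum_j\sigma(M)^2|\nabla\chi_j|_*^2\leq3\varepsilon.\]
Let $h$ be bounded and locally Lipschitz, with $\mu(h\neq0)\leq1/2$. With $k=\max(j-1,1)$, the first step gives $\mu(\chi_jh\neq0)\leq2^{-k}$. Moreover $\chi_jh$ vanishes on $\{M>3k\}$, since $j+1\leq3k$. Applying (\ref{local}) to each $\chi_jh$ and summing, we get
\[\frac12\int h^2\,d\mu\leq24C\int\sigma(M)^2|\nabla h|_*^2\,d\mu+72C\varepsilon\int h^2\,d\mu.\]
As $72C\varepsilon\leq1/4$, the last term can be absorbed. Now let $f$ be bounded and locally Lipschitz, with median $m$. Taking $h=(f-m)_+$ and $h=(f-m)_-$, and using (\ref{M}), we obtain
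\begin{equation}\label{weighted}
\Var_\mu(f)\leq\int(f-m)^2\,d\mu\leq C'\int\sigma(N)^2|\nabla f|_*^2\,d\mu,\qquad C'=\frac{192\,C}{\varepsilon}.
\end{equation}

[Third step] \textit{Change of metric.} Since $\omega_T'(x_i)\leq1/\sigma(N(x))$ for every $i$,
\[\limsup_{y,z\to x,\ y\neq z}\frac{d_{\omega_T}(y,z)}{|y-z|_2}\leq\frac1{\sigma(N(x))}.\]
So $\sigma(N)|\nabla f|_*$ is at most the local Lipschitz constant of $f$ for $d_{\omega_T}$, and (\ref{weighted}) implies (\ref{Pstar}) on $(\Rd,d_{\omega_T})$ with the constant $C'$. Theorem \ref{abstract} then gives $\T\big(\omega_T,\frac1{7\sqrt{C'}}\big)$, and Proposition \ref{converse} gives $\SG(\omega_T,49C'/2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLO}]
For $T(u)=u^{2(1-1/r)}$, one finds $\omega_T(x)=x$ on $[0,1]$ and $\omega_T(x)=(1+(x-1)/r)^r$ for $x\geq1$. Thus $\omega_T'(x)\geq\max(1,(x/r)^{r-1})$ on $\R^+$, and both choices of $\omega$ satisfy $\omega'\leq4\omega_T'$ almost everywhere. Hence $d_\omega\leq4d_{\omega_T}$, so the length of the gradient for $d_{\omega_T}$ is at most $4$ times that for $d_\omega$. The result follows from Theorem \ref{comp}.
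\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Aida and D. Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, \emph{Math. Res. Lett.} 1 (1994), 75--86.

\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto, Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry, \emph{Rev. Mat. Iberoam.} 22 (2006), 993--1067.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{BG} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem{BL} S. G. Bobkov and M. Ledoux, Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution, \emph{Probab. Theory Related Fields} 107 (1997), 383--400.

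\bibitem{G07} N. Gozlan, Poincar\'e inequalities for non euclidean metrics and transportation cost inequalities on $\Rd$, arXiv:0707.2834 (2007).

\bibitem{G09} N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, \emph{Ann. Probab.} 37 (2009), 2480--2498.

\bibitem{G10} N. Gozlan, Poincar\'e inequalities and dimension free concentration of measure, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 708--739.

\bibitem{GRS} N. Gozlan, C. Roberto and P.-M. Samson, Hamilton Jacobi equations on metric spaces and transport entropy inequalities, \emph{Rev. Mat. Iberoam.} 30 (2014), 133--163.

\bibitem{GM} M. Gromov and V. D. Milman, A topological application of the isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983), 843--854.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, Between Sobolev and Poincar\'e, in \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

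\bibitem{Liu} Y. Liu, The Poincar\'e inequality and quadratic transportation-variance inequalities, arXiv:1902.04196 (2019).

\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{V} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{W} F.-Y. Wang, From super Poincar\'e to weighted log-Sobolev and entropy-cost inequalities, arXiv:0712.3142 (2007).

\end{thebibliography}

\end{document}
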